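# Periodic oscillations and the sharp stability threshold for inhibitory integrate-and-fire networks with delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlinear noisy leaky integrate-and-fire equation with inhibition β and synaptic delay d. Above an explicit threshold β\*, we prove that it has time-periodic solutions for every large delay. When the midpoint of the reset and firing potentials is not below the resting potential, we prove two further results. For β ≤ β\*, every solution converges to equilibrium, for every delay. For β > β\* and large d, there is an exponentially attracting periodic orbit of square-wave shape, with period 2d + 2r + o(1) for a constant r > 0. The main new tool is a comparison principle, obtained by folding the voltage axis so that reset and threshold coincide.

## 1. Introduction

The nonlinear noisy leaky integrate-and-fire (NNLIF) equation [1, 2] describes the probability density $p$ of membrane potentials in a large network, and its firing rate $N$. With inhibition $\beta>0$ (often written $-b$) and delay $d>0$, it reads

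$$
\partial_tp=\partial_v^2p+\partial_v\big[(v+\beta N(t-d))p\big]+N(t)\delta_R\quad(v<F),\qquad p(t,F)=0,\quad N(t)=-\partial_vp(t,F).\tag{1}
$$

Here $R<F$ are the reset and firing potentials, measured from rest. Put
$$m=\tfrac12(R+F),\qquad L=\tfrac12(F-R).$$
If $N(t-d)$ is frozen at a value $x$, the stationary firing rate is [2]
$$
f(x)=\frac1{\Theta(m+\beta x)},\qquad \Theta(c)=\int_0^\infty e^{cz-z^2/2}\,\frac{2\sinh Lz}{z}\,dz .
$$
The decreasing map $f$ has one fixed point $N_\infty$, which gives the unique equilibrium $p_\infty$. Let
$$\sigma=-f'(N_\infty)=I_\infty(\log\Theta)'(m+I_\infty),\qquad\text{where } I_\infty\Theta(m+I_\infty)=\beta .$$
Since $\log\Theta$ is increasing and convex, $\sigma$ increases strictly from $0$ to $\infty$ with $\beta$. **Define $\beta_*$ by $\sigma=1$.** For the usual values $R=1$, $F=2$, one has $\beta_*\approx9.4$ [7].

### The problem and previous results

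Brunel and Hakim [1] predicted in 1999 that delayed inhibition produces collective oscillations. Cáceres, Cañizo and Ramos-Lora [7, §1, items 4 and 5(b)] state the expected picture for (1). Below $\beta_*$, all solutions should converge, for every delay. Above $\beta_*$ and for large $d$, solutions should approach a periodic solution of period about $2d$. The best previous results known to us are these.

- Convergence to equilibrium with delay is known for small $\beta$, under conditions on the data [5, 7, 8].
- The equilibrium is linearly unstable for $\beta>\beta_*$ and large $d$ [7]. That paper also gives a criterion for linear stability, checks it numerically, and conjectures that the kernel in the criterion has a fixed sign.
- Periodic solutions have been constructed for an approximating model [6].
- For (1) itself, with $0<R<F$, Rieutord and Salort [9] prove that $N(d\tau)$ follows the iterates of $f$ as $d\to\infty$, in $L^1$ on bounded $\tau$-intervals. This does not describe $t\to\infty$ at fixed $d$.
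- Without delay, Bhattacharya [10] recently proved global convergence for every $\beta$.

To our knowledge, no nonstationary periodic solution of (1) had been shown to exist.

### Results

Write
$$\|q\|_*=\int(1+v^2)|q|\,dv,\qquad [q]=\sup_{v<F}\frac{|q(v)|}{F-v}.$$
An unmarked $\|\cdot\|$ is the supremum norm or its operator norm. *Admissible data* are a probability density $p_0$ with $\|p_0\|_*+[p_0]<\infty$ and a bounded history $N_0\ge0$ on $[-d,0]$.

**Theorem 1 (periodic solutions).** Let $R<F$ be arbitrary and $\beta>\beta_*$. For every sufficiently large $d$, equation (1) has a time-periodic probability solution with nonconstant firing rate.

The next two theorems assume $R+F\ge0$. This includes the standard setting $0<R<F$ of [8, 9]. In this case $f$ has a unique two-cycle $N_-<N_\infty<N_+$ when $\beta>\beta_*$ (Lemma 4.1).

**Theorem 2 (global convergence).** Let $R+F\ge0$ and $d>0$. Consider any solution with admissible data.

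- (a) If $\beta\le\beta_*$, then $|N(t)-N_\infty|+\|p(t)-p_\infty\|_*\to0$. The convergence is exponential if $\beta<\beta_*$.
- (b) If $\beta>\beta_*$, then $N_-\le\liminf N\le\limsup N\le N_+$.

So for $R+F\ge0$, the equilibrium attracts all solutions for all delays **if and only if** $\beta\le\beta_*$.

**Theorem 3 (stable square waves).** Let $R+F\ge0$ and $\beta>\beta_*$. There are $r>0$, an increasing function $U$ and a decreasing function $V$, with $U(\pm\infty)=V(\mp\infty)=N_\pm$, such that the following holds. For every large $d$, equation (1) has a periodic solution $(p_*,N_*)$ of minimal period $2H$ with these properties.

- (a) As $d\to\infty$, we have $H=d+r+o(1)$ and
$$\sup_{|t|\le H/2}\big(|N_*(t)-U(t)|+|N_*(t+H)-V(t)|\big)\to0 .$$
- (b) The orbit is exponentially stable with asymptotic phase. That is, suppose the data are admissible and
$$\delta=\|p_0-p_*(0)\|_*+[p_0-p_*(0)]+\|N_0-N_*\|_{L^\infty(-d,0)}$$
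is small. Then for some $|t_0|\le C\delta$,
$$|N(t)-N_*(t+t_0)|+\|p(t)-p_*(t+t_0)\|_*\le C\delta e^{-\varepsilon t}.$$
The constants $C,\varepsilon>0$ and the required smallness may depend on $d$.

Theorems 2 and 3 rest on the following result. Let $N_I$ be the firing rate of a population driven since $t=-\infty$ by a prescribed bounded input $I(t)$ in place of $\beta N(t-d)$.

**Theorem 4 (comparison principle).** If $I,J\ge-m$, then
$$N_I(t)-N_J(t)=-\int_{-\infty}^tK_{I,J}(t,s)\,(I-J)(s)\,ds\qquad\text{with }K_{I,J}(t,s)>0 .$$

For constant $I=J$, the kernel $-K_{I,I}$ is the function $N_q$ of [7]. Theorem 4 therefore proves the sign conjecture of [7] whenever $bN_\infty\le m$.

We do not prove that the square wave attracts generic data. It cannot attract all nonstationary solutions, since the periodic solutions constructed for Theorem 1 have periods bounded independently of $d$.

### Method

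Our approach resembles the strategy that Calvez, Favre and Hoffmann [11] use for a kinetic chemotaxis model. When the nonlinearity acts through one scalar that translates the profile, they split the problem into a PDE in the moving frame and a scalar problem. They control the coupling through the *differentiated* equation. They remark that neuron models share this structure, but do not study them.

Section 2 carries out a similar splitting for (1). In Section 3, we use an order estimate on $\partial_vp$ where they use an $H^1$ energy estimate, which is why no smallness is needed. The analysis of the scalar equation borrows the small-gain argument [12], Schwarzian derivatives [13], transition layers [14], a dilation trick of Yagisita [15], and the reappearance of periodic orbits at larger delays [16].

## 2. Reduction to a scalar equation

In this section $R<F$ are arbitrary. Unless stated otherwise, constants may depend on a bound for the inputs.

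### 2.1 Prescribed input

Extend densities by zero to $v>F$. For $I\in L^\infty(\mathbb R)$, consider

$$
q_t=q_{vv}+((v+I)q)_v+n(t)(\delta_R-\delta_F),\qquad q=0\text{ for }v\ge F,\qquad n=-q_v(t,F^-).\tag{2}
$$

This is the forward equation of $dX=-(X+I)\,dt+\sqrt2\,dB$, reset to $R$ on hitting $F$. Its solution operator $\mathcal U_I(t,s)$ preserves positivity and mass. Let $\Phi_I(t,s)q_s$ be the flux $n(t)$ of the solution with datum $q_s$ at time $s$.

In the frame moving with the input, (2) becomes a heat equation with a Lipschitz boundary. We use the resulting standard heat-potential formulas [3, §§2–3]. Let $\Gamma(t,v;\tau,y)$ be the Gaussian density in $v$ with
$$\text{mean } e^{-(t-\tau)}y-\int_\tau^te^{-(t-t')}I(t')\,dt',\qquad\text{variance }1-e^{-2(t-\tau)}.$$
Put $G(t,v;\tau)=\Gamma(t,v;\tau,R)-\Gamma(t,v;\tau,F)$. Then

$$q(t,v)=\int\Gamma(t,v;s,y)q_s(y)\,dy+\int_s^tG(t,v;\tau)n(\tau)\,d\tau,\tag{3}$$

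$$n(t)=n_0(t)+\int_s^tk(t,\tau)n(\tau)\,d\tau,\tag{4}$$

where $n_0(t)=-2\int\partial_v\Gamma(t,F;s,y)q_s(y)\,dy$ and $k(t,\tau)=-2\partial_vG(t,F;\tau)$.

Fix $T$ and let $h=t-\tau\in(0,T]$. The mean of $\Gamma$ is $e^{-h}y+O(h)$, and its variance is comparable to $h$. Hence, for $y\le F$,
$$|\partial_v\Gamma(t,F;\tau,y)|\le C(F-y+h)h^{-3/2}e^{-(F-y)^2/(Ch)},$$
and

$$|k|\le Ch^{-1/2},\qquad|\partial_tk|\le Ch^{-3/2},\qquad|k_I-k_J|\le Ch^{-1/2}\|I-J\|_{L^\infty(\tau,t)}.\tag{5}$$

The bound on $\partial_v\Gamma$ gives $\int_s^{s+T}|n_0|\le C\|q_s\|_1$, and it gives (6) below for $n_0$. The resolvent kernel of (4) is also $O(h^{-1/2})$. Therefore

$$|\Phi_I(t,s)q|\le C\min\Big\{\frac{\|q\|_1}{t-s},\ \frac{\|q\|_\infty}{\sqrt{t-s}},\ [q]\Big\},\qquad0<t-s\le T.\tag{6}$$

The next lemma appears in [9] for $0<R<F$ and $I\ge0$.

**Lemma 2.1.** There is $\gamma>0$ such that $\|\mathcal U_I(t,s)q\|_*\le Ce^{-\gamma(t-s)}\|q\|_*$ whenever $\int q=0$. The same bound holds for $|\Phi_I(t,s)q|$ when $t-s\ge1$.

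*Proof.* The function $(v-m)^2$ has equal values at $R$ and $F$. So probability solutions satisfy
$$\frac d{dt}\int(v-m)^2q\le C-\int(v-m)^2q.$$

Start the process at time $s$ in a bounded set. It hits $F$ before time $s+\frac12$ with probability bounded below, because the free Gaussian exceeds $F$ at that time with probability bounded below. After restarting from $R$ at a time in $[s,s+\frac12]$, its density at time $s+1$ is bounded below on $[R-1,R]$. This last bound already holds for the diffusion killed on leaving $(R-2,F)$, whose drift is bounded.

These are the Lyapunov and minorization conditions of Harris's theorem. By [17, Theorem 1.3], they make each $\mathcal U_I(s+1,s)$ a strict contraction on measures of mass zero, in a norm equivalent to $\|\cdot\|_*$. The norm and the contraction factor do not depend on $s$. Iterate, and use (6) on the last unit of time. ∎

The next bound uses supersolutions in the spirit of [4]; compare [10, Lemma 5.1].

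**Lemma 2.2.** There is $M$, depending only on $R$ and $F$, such that every probability solution of (2) with locally bounded $I\ge0$ satisfies $n(t)\le M$ for $t\ge s+1$.

*Proof.* All constants here are independent of $I$. Take a smooth nondecreasing $\psi$, equal to $0$ below $R$ and to $1$ above $F$. Then $\frac d{dt}\int\psi q\le C-n$, so $\int_{t-1}^tn\le C$.

The mean of $\Gamma(t',\cdot\,;\tau,R)$ is at most $Re^{-(t'-\tau)}$, so this kernel is bounded on $v\ge m$. Apply (3) from time $t-1$ and drop the sink at $F$. This gives $q\le C_1$ on $[t-\frac12,t]\times[m,F]$.

Let $z(\tau,v)$ solve $z_\tau=z_{vv}+vz_v$ on $(m,F)$, with $z=1$ at $\tau=0$ and at $v=m$, and $z=0$ at $v=F$. The maximum principle gives $z_v\le0$. Thus $C_1e^\tau z$ is a supersolution for every $I\ge0$. Comparison gives $n(t)\le-C_1e^{1/2}z_v(\frac12,F)$. ∎

### 2.2 The input–output map

By Lemma 2.1, equation (2) has exactly one probability solution $p_I$ defined for all $t\in\mathbb R$ with bounded second moment. It is the limit of $\mathcal U_I(t,s)p_0$ as $s\to-\infty$. Its flux $N_I$ is bounded by (6), and it is $\frac12$-Hölder by (4) and (5). Letting $s\to-\infty$ in (3) gives

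$$p_I(t,v)=\Gamma(t,v;-\infty,0)+\int_{-\infty}^tG(t,v;\tau)N_I(\tau)\,d\tau.\tag{7}$$

We have $\int_{t-1}^t|\partial_vG|\,d\tau\le Ce^{-v^2/4}$, and $|\partial_vG|\le Ce^{-(t-\tau)}e^{-v^2/4}$ for $t-\tau\ge1$. Hence $|\partial_vp_I|\le Ce^{-v^2/4}$, and $\int\partial_vp_I=0$.

The difference $p_I-p_J$ solves (2) with the additional source $(I-J)\partial_vp_J$. Duhamel's formula and Lemma 2.1 give

$$p_I(t)-p_J(t)=\int_{-\infty}^t(I-J)(s)\,\mathcal U_I(t,s)\partial_vp_J(s)\,ds.\tag{8}$$

By (6) we may take fluxes under the integral. This yields the identity in Theorem 4, for all bounded $I,J$, with

$$K_{I,J}(t,s)=\Phi_I(t,s)\big(-\partial_vp_J(s)\big).\tag{9}$$

For $u,\tilde u\in L^\infty(\mathbb R)$, define
$$Su=N_{\beta u},\qquad a_{u,\tilde u}=\beta K_{\beta u,\beta\tilde u},\qquad A_{u,\tilde u}w(t)=\int_{-\infty}^ta_{u,\tilde u}(t,s)w(s)\,ds.$$
We abbreviate $A_u=A_{u,u}$ and $a_u=a_{u,u}$.

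**Proposition 2.3.** The following hold uniformly on bounded sets of inputs.

- **(S1)** $S$ is causal, commutes with translations, and is bounded into $C^{1/2}$. On constants, $S=f$. If $u\ge0$, then $0\le Su\le M$.
- **(S2)** $Su-S\tilde u=-A_{u,\tilde u}(u-\tilde u)$, and $|a_{u,\tilde u}(t,s)|\le\kappa(t-s)$, where $\kappa(h)=Ch^{-1/2}e^{-\gamma h}$.
- **(S3)** For each $\eta>0$ there is $\delta>0$ with the following property. If $u$ and $\tilde u$ change by at most $\delta$ on $(t-1/\delta,t)$, then $a_{u,\tilde u}(t,s)$ changes by at most $\eta$ for $\eta\le t-s\le1/\eta$.

*Proof.* (S1) has been shown. (S2) follows from (6), (9) and Lemma 2.1, after decreasing $\gamma$.

For (S3), first vary $J$ in (9). By (S2), $N_J$ changes little on a long interval ending at $t$. Also
$$\|\partial_vG(s,\cdot\,;\tau)\|_1\le C(s-\tau)^{-1/2}e^{-(s-\tau)/2},$$
and for each fixed lag, $\partial_vG$ is uniformly continuous in $L^1$ as a function of the Gaussian means. So, by (7), $\partial_vp_J(s)$ changes little in $L^1$, and (6) applies.

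Next vary $I$. For a bounded datum, $n_0$ is Lipschitz in $I\in L^\infty(s,t)$. The claim then follows from (4) and (5). ∎

We record three consequences.

**(C1)** $S$ is Fréchet differentiable on $L^\infty$, uniformly on bounded sets, with derivative $-A_u$. Both $Su$ and $A_{u,\tilde u}w$ pass to the limit under bounded, locally uniform convergence of their arguments. For a constant $x$, the operator $A_x$ is convolution with a kernel of integral $-f'(x)$. These facts follow directly from (S1)–(S3).

**(C2)** The functions $A_uw$, with $u$ in a bounded set and $\|w\|\le1$, are uniformly equicontinuous. Indeed, $A_uw=\varepsilon^{-1}(Su-S(u+\varepsilon w))+o(1)$ uniformly as $\varepsilon\to0$, and (S1) applies.

**(C3)** A bounded solution of $u=(Su)(\cdot+c)$ or of $u=(S^2u)(\cdot+c)$ is $C^1$. Its derivative solves the linearized equation and is bounded and uniformly continuous, uniformly in $c$.

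To prove (C3), let $w_h=(u(\cdot+h)-u)/h$. It solves the linearized equation up to an error $o(1)\|w_h\|$ as $h\to0$. By (C2), its oscillation on intervals of some fixed length $\delta$ is at most $\|w_h\|/2$. Its mean on such an interval is at most $2\|u\|/\delta$ in absolute value. Hence $\|w_h\|\le4\|u\|/\delta$, and (C2) lets us pass to the limit.

### 2.3 The closed equation

For admissible data, (1) is solved in steps of length $d$. The rate $N$ is bounded, by (6) and Lemma 2.2. Extend it to $t<-d$ by any bounded nonnegative function, and put $I=\beta N(\cdot-d)$. Applying (6) and Lemma 2.1 to $p-p_I$ gives, for $t>0$,

$$N(t)=(SN)(t-d)+e(t),\qquad|e(t)|+\|p(t)-p_I(t)\|_*\le Ce^{-\gamma t}\big(\|p_0-p_I(0)\|_*+[p_0-p_I(0)]\big).\tag{10}$$

By (8) and (10), it suffices to prove the convergence statements for $N$. Conversely, any bounded periodic solution of

$$N=(SN)(\cdot-d)\tag{11}$$

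gives a periodic solution $p=p_I$ of (1).

## 3. Folding the voltage axis: proof of Theorem 4

Put $x=v-m$ and $c(t)=m+I(t)\ge0$. The reset is now at $-L$ and the threshold at $L$. For $x\ge0$, let
$$E_q(x)=\int_{-x}^xq,$$
and define
$$q\succeq0\quad\Longleftrightarrow\quad q\ge0\text{ on }(0,L)\ \text{ and }\ E_q\ge0\text{ on }(0,\infty).$$

If $q$ solves (2), the source and the sink cancel in $E=E_q$. Thus $E_t=[q_x+(x+c)q]_{-x}^{x}$. Since $E_x=q(x)+q(-x)$, this says

$$E_t=E_{xx}+(x-c)E_x+2c\,q\,\mathbf 1_{(0,L)},\qquad E(t,0)=0,\qquad E_x(t,0)=2q(t,0).\tag{12}$$

For $c\ge0$, this equation and the equation for $q$ on $(0,L)$ form a cooperative system.

**Lemma 3.1.** Let $0\le c\in L^\infty(s,T)$. Let $q$ be bounded on $[s,T]\times\mathbb R$ and continuous near $x=0$, with $E=E_q$ bounded and continuous. Suppose that, in the weak sense,
$$q_t=q_{xx}+((x+c)q)_x\ \text{ on }(0,L),\qquad q(t,L^-)\ge0,$$
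$$E_t\ge E_{xx}+(x-c)E_x+2cq\mathbf 1_{(0,L)}\ \text{ on }(0,\infty).$$
If $q(s)\succeq0$, then $q(t)\succeq0$ for all $t\in[s,T]$.

*Proof.* Choose $\alpha\ge1$ with $\alpha^2-1\ge2\alpha\|c\|$. For $\varepsilon>0$, set
$$\zeta=\varepsilon e^{\alpha^2(t-s)},\qquad\tilde q=q+\alpha\zeta,\qquad\tilde E=E+\zeta(1-e^{-\alpha x}).$$
Then $\tilde q$ is a supersolution on $(0,L)$. Since $\alpha xe^{-\alpha x}\le1$,
$$\tilde E_t-\tilde E_{xx}-(x-c)\tilde E_x\ge2cq\mathbf 1_{(0,L)}+(\alpha^2-1)\zeta\ge2c\tilde q\mathbf 1_{(0,L)}.$$

We have $\tilde q(s,0)>0$. Suppose $t_1$ is the first time at which $\tilde q(t_1,0)=0$. Up to $t_1$, the maximum principle for bounded supersolutions gives first $\tilde q\ge0$ on $(0,L)$, and then $\tilde E\ge0$. Since $\tilde E(t_1,0)=0$, we get
$$0\le\tilde E_x(t_1,0)=2q(t_1,0)+\alpha\zeta=-\alpha\zeta,$$
a contradiction. So $\tilde q\ge0$ on $(0,L)$ and $\tilde E\ge0$ at all times. Let $\varepsilon\to0$. ∎

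The same lemma applies to the differentiated equation.

**Lemma 3.2.** If $J\ge-m$, then $-\partial_xp_J(t)\succeq0$ for all $t$.

*Proof.* Let $p$ solve (2) with input $J$, starting at time $s$ from a smooth probability density compactly supported in $x<0$. Put $c=m+J$ and $y=-p_x$. By (3) and (6), $y$ is bounded, and continuous near $x=0$. On $(0,L)$,
$$y_t=y_{xx}+((x+c)y)_x+y,\qquad y(t,L^-)=n(t)\ge0.$$
Moreover $E=E_y=p(-x)-p(x)$. Subtracting the equations for $p(-x)$ and $p(x)$ gives
$$E_t=E_{xx}+(x-c)E_x+E+2cy\mathbf 1_{(0,L)}+2n\delta_L.$$
Initially $y=0$ on $(0,L)$ and $E=p(-x)\ge0$. Lemma 3.1 therefore applies to $e^{-t}y$.

Thus $p(t)$ is nonincreasing on $(0,L)$, and $p(t,-x)\ge p(t,x)$ for $x>0$. Both properties pass to the $L^1$ limit as $s\to-\infty$. ∎

*Proof of Theorem 4.* Let $q(t)=\mathcal U_I(t,s)(-\partial_xp_J(s))$. It is bounded, and continuous near $x=0$, by (3) and (6). By (12) and the two lemmas, $q\ge0$ on $(0,L)$.

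Its initial integral over $(0,L)$ is $p_J(s,x=0)$, which is positive by the strong maximum principle. The strong maximum principle and Hopf's lemma on $(0,L)$ now give $K_{I,J}(t,s)=-q_x(t,L^-)>0$. ∎

**In Sections 4–7 we assume $m\ge0$.** Then $a_{u,\tilde u}>0$ for $u,\tilde u\ge0$. In particular, $S$ reverses order on nonnegative functions.

## 4. Proof of Theorem 2

The iteration of $f$ was studied in [8]. We need the following precise form. Write $f^2=f\circ f$.

**Lemma 4.1.** If $\sigma\le1$, then $N_\infty$ is the only fixed point of $f^2$. If $\sigma>1$, there are exactly three, $N_-<N_\infty<N_+$. They satisfy $f(N_\pm)=N_\mp$ and $f'(N_-)f'(N_+)<1$.

*Proof.* We first show that $\Theta$ has negative Schwarzian derivative on $c\ge0$. Let $\mathbb E$ refer to the probability density $\nu\propto e^{cz-z^2/2}\sinh Lz$ on $z>0$. Then
$$\frac{\Theta'''}{\Theta'}-\frac32\Big(\frac{\Theta''}{\Theta'}\Big)^2=\mathbb Ez^2-\tfrac32(\mathbb Ez)^2 .$$

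*Case $L^2\ge2$.* Integration by parts gives
$$\mathbb Ez=c+\mathbb E(L\coth Lz)>L,\qquad\operatorname{Var}z=1+\operatorname{Cov}(z,L\coth Lz)\le1.$$
Hence $\operatorname{Var}z<\frac12(\mathbb Ez)^2$, as required.

*Case $L^2<2$.* Write $\nu'/\nu=1/z-\chi$, with $\chi=z-c-(L\coth Lz-1/z)$. The expansion $\coth y-1/y=\sum_{j\ge1}2y/(y^2+\pi^2j^2)$ gives $\chi'\ge1-L^2/3>0$. Integration by parts gives $\mathbb E(z\chi)=2$ and $\mathbb E(z^2\chi)=3\mathbb Ez$. The increasing functions $z$ and $\chi$ have positive covariance under $z\nu/\mathbb Ez$. This says $3(\mathbb Ez)^2>2\mathbb Ez^2$.

It follows that $f$, and hence $f^2$, has negative Schwarzian derivative on $[0,\infty)$. Equivalently, $((f^2)')^{-1/2}$ is strictly convex. So $(f^2)'=1$ at no more than two points, and $f^2$ has at most three fixed points.

Fixed points other than $N_\infty$ come in pairs $N_-<N_\infty<N_+$ exchanged by $f$. If such a pair exists, Rolle's theorem and strict convexity give $(f^2)'(N_\infty)>1>(f^2)'(N_\pm)$. Conversely, if $(f^2)'(N_\infty)=\sigma^2>1$, the bounded map $f^2$ has a fixed point above $N_\infty$. ∎

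*Proof of Theorem 2.* Let $n_-=\liminf N$ and $n_+=\limsup N$. Compare $N$ with the constants $n_\pm$, using (10), (S2) and positivity of the kernel. This gives
$$f(n_+)\le n_-\le n_+\le f(n_-).$$
Hence $n_+\le f^2(n_+)$ and $n_-\ge f^2(n_-)$. Iterating the increasing map $f^2$ shows that $n_\pm$ lie between its smallest and largest fixed points. Lemma 4.1 gives (b) and the convergence in (a).

Now let $\sigma<1$ and $w=N-N_\infty$. Then $w=-(A_{N,N_\infty}w)(\cdot-d)+e$. By (S2) and (S3), there are $\varepsilon\in(0,\gamma)$ and $\theta<1$ such that
$$\int_{-\infty}^{t-d}a_{N,N_\infty}(t-d,s)e^{\varepsilon(t-s)}\,ds\le\theta\qquad\text{for all large }t.$$
So $W(T)=\sup_{t\le T}e^{\varepsilon t}|w(t)|$ satisfies $W(T)\le C+\theta W(T)$, and is therefore bounded. ∎

## 5. Transition fronts

In Sections 5–7 we assume $\sigma>1$. The map $Q=S^2$ preserves order on nonnegative functions. It also commutes with translations, so it preserves monotonicity in $t$.

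**Proposition 5.1.** There are $r\ge0$, a nondecreasing $U$ and a nonincreasing $V$, with $U(\pm\infty)=V(\mp\infty)=N_\pm$, such that

$$V=(SU)(\cdot+r),\qquad U=(SV)(\cdot+r).\tag{13}$$

*Proof.* Fix levels $\ell_-\in(N_-,N_\infty)$ and $\ell_+\in(N_\infty,N_+)$. Then $f^2(\ell_+)>\ell_+$.

*Step 1: a dilated problem, following [15].* The image under $Q$ of the step from $N_-$ to $\ell_+$ at $t=0$ tends to $f^2(\ell_+)$ at $+\infty$. It therefore exceeds $\ell_+$ for $t\ge D$, for some $D>0$.

For $\rho>1$, put $Q_\rho u=Q[u(\rho\,\cdot)]$ and $D_\rho=\rho D/(\rho-1)$. Let $\bar u$ be the step from $N_-$ to $N_+$ at $0$. Let $\underline u$ be the step from $N_-$ to $\ell_+$ at $D_\rho$. Causality gives $Q_\rho\bar u\le\bar u$. Since $D_\rho/\rho+D=D_\rho$, we also have $Q_\rho\underline u\ge\underline u$.

The iterates $Q_\rho^n\bar u$ therefore decrease to a nondecreasing fixed point $u_\rho$ with $\underline u\le u_\rho\le\bar u$. By (S1), the $u_\rho$ are uniformly Hölder.

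Choose $0\le y_-\le y_+\le D_\rho$ with $u_\rho(y_\pm)=\ell_\pm$. Along a sequence $\rho\downarrow1$, we have $(\rho-1)y_\pm\to c_\pm$ and $u_\rho(y_\pm+\cdot)\to\varphi_\pm$ locally uniformly. By (C1),
$$\varphi_\pm=(Q\varphi_\pm)(\cdot+c_\pm),\qquad\varphi_\pm(0)=\ell_\pm,\qquad0\le c_-\le c_+.$$
The limits of $\varphi_\pm$ at infinity are fixed points of $f^2$.

If either function joins $N_-$ to $N_+$, call it $U$ and let $2r$ be its shift. Then $V=(SU)(\cdot+r)$ completes the proof. Otherwise, $\varphi_-$ joins $N_-$ to $N_\infty$, and $\varphi_+$ joins $N_\infty$ to $N_+$. We exclude this case.

*Step 2: instability of the middle state.* By (S3) and $\sigma>1$, the kernels $a_{u,N_\infty}$ with $\|u-N_\infty\|$ small dominate one compactly supported nonnegative convolution kernel of integral greater than $1$. Let $k$ be its convolution square. Then, for some $\varepsilon>0$,
$$\pm\big(Q(N_\infty\pm w)-N_\infty\big)\ge k*w\qquad\text{whenever }0\le w\le\varepsilon .$$
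Let $\bar s$ and $\Sigma$ be the mean and variance of $k/\int k$.

Suppose $c_+\ge\bar s$. The nondecreasing function $w=\min(\varphi_+-N_\infty,\varepsilon)$ then satisfies

$$w(t)\ge\int k(s)\,w(t+\bar s-s)\,ds\qquad\text{wherever }w(t)<\varepsilon.\tag{14}$$

Since $k$ has mass strictly below $\bar s$, this gives $w(t)\ge\theta w(t+\delta)$ for all $t$, with some $\theta,\delta>0$. Hence $\log w\ge-C(1+|t|)$.

So, for $\eta>0$, the function $\log w+\eta t^2$ attains its minimum at some $t_\eta$. Since $w(-\infty)=0$, we have $w(t_\eta)\to0$ as $\eta\to0$. Jensen's inequality in (14) at $t_\eta$, together with minimality, gives
$$0\ge\log\textstyle\int k-\eta\Sigma.$$
This is false for small $\eta$. Therefore $c_+<\bar s$.

The mirror argument, applied to $\min(N_\infty-\varphi_-,\varepsilon)$, gives $c_->\bar s$. This contradicts $c_-\le c_+$. ∎

Define
$$\mathcal A_Uw=(A_Uw)(\cdot+r),\qquad\mathcal A_Vw=(A_Vw)(\cdot+r),\qquad B=\mathcal A_V\mathcal A_U.$$
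By (C3), $U$ and $V$ are $C^1$. Their derivatives are uniformly continuous and integrable, so they vanish at infinity. Moreover,
$$V'=-\mathcal A_UU',\qquad U'=-\mathcal A_VV',\qquad BU'=U'.$$

The kernel of $B$ is strictly positive on $s<t+2r$. By Lemma 4.1,
$$B1(t)\to f'(N_-)f'(N_+)<1\qquad\text{as }|t|\to\infty.$$
Fix $T_0$ and $\theta<1$ such that $B1\le\theta$ for $|t|\ge T_0$.

Positivity of the kernel has the following consequence:

$(*)$ If a bounded continuous $z\ge0$ satisfies $z\ge Bz$ and $z(t_0)=0$, then $z=0$ on $(-\infty,t_0+2r]$.

**Lemma 5.2.** We have $r>0$ and $U'>0>V'$. For bounded continuous $z$:

- (i) if $z$ is real and $z\ge Bz$, then $z$ is a multiple of $U'$;
- (ii) if $z\ne0$ is complex and $z=\xi Bz$ with $|\xi|\le1$, then $\xi=1$.

*Proof.* Suppose $r=0$. Then $B$ is causal, so $\sup_{t\le-T_0}U'\le\theta\sup_{t\le-T_0}U'$. Thus $U'$ vanishes on $(-\infty,-T_0]$. The kernel of $B$ is at most $\kappa*\kappa$, which is bounded, so Gronwall's inequality gives $U'\equiv0$. This is false, so $r>0$.

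Now $(*)$ can be iterated: such a function $z$ that vanishes at one point vanishes everywhere. In particular $U'>0$, and then $V'<0$.

(i) Subtract a multiple of $U'$ so that $\min_{[-T_0,T_0]}z=0$. If $\inf z=-\delta<0$, then $z\ge Bz\ge-\theta\delta$ outside this interval, which is impossible. So $z\ge0$, and $(*)$ gives $z=0$.

(ii) Apply (i) to $-|z|$. It shows that $|z|$ is a positive multiple of $U'$. Hence $|z|\le|Bz|\le B|z|=|z|$. Equality forces $z$ to have constant argument. So $z$ is a multiple of $U'$, and $\xi=1$. ∎

## 6. Proof of Theorem 3(a)

Let $X_H$ be the space of continuous $2H$-periodic functions. Define $\bar U=\bar U_H\in X_H$ by
$$\bar U(t)=U(t),\qquad\bar U(t+H)=V(t)\qquad\text{for }|t|\le H/2-1,$$
and interpolate in the two gaps with a fixed smooth cutoff. The functions $\bar U_H'$ are uniformly bounded and equicontinuous. Put
$$\mathcal Su=(Su)(\cdot+r-H),\qquad\mathcal Aw=(A_{\bar U}w)(\cdot+r-H).$$

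Take any $H_n\to\infty$ and any $t_n$. Along a subsequence, the pair $\big(\bar U(t_n+\cdot),\bar U(t_n+H_n+\cdot)\big)$ converges locally uniformly. If $\operatorname{dist}(t_n,H_n\mathbb Z)$ stays bounded, the limit is a translate of $(U,V)$ or $(V,U)$. If this distance tends to infinity, the limit is $(N_\pm,N_\mp)$. Hence (13) and (C1) give

$$\|\mathcal S\bar U-\bar U\|\to0\qquad(H\to\infty).\tag{15}$$

**Lemma 6.1.** Let $H_n\to\infty$, $\rho_n\to\rho$, and $\zeta_n\to\zeta$ with $|\zeta|\le1$. Let $w_n\in X_{H_n}$ be complex and uniformly bounded, with
$$\|w_n+\zeta_n\mathcal Aw_n-\rho_n\bar U'\|\to0.$$
Then, along a subsequence, $w_n\to w^0$ and $w_n(\cdot+H_n)\to w^1$ locally uniformly, where

$$w^0+\zeta\mathcal A_Vw^1=\rho U',\qquad w^1+\zeta\mathcal A_Uw^0=\rho V'.\tag{16}$$

If $\rho=0$ and $w^0=0$, then $\|w_n\|\to0$ along a further subsequence.

*Proof.* By (C2), $w_n$ differs by $o(1)$ from an equicontinuous family. So the limits exist, and (C1) gives (16).

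If $\rho=0$ and $w^0=0$, then also $w^1=0$. Let $t_n$ maximize $|w_n|$. If $\operatorname{dist}(t_n,H_n\mathbb Z)$ is bounded, then $w_n(t_n)\to0$.

Otherwise, take limits $z^0,z^1$ of $w_n(t_n+\cdot)$ and $w_n(t_n+H_n+\cdot)$. The kernels at $N_\pm$ are positive, so
$$\|z^0\|\le|f'(N_\mp)|\,\|z^1\|,\qquad\|z^1\|\le|f'(N_\pm)|\,\|z^0\|.$$
By Lemma 4.1, both limits vanish. ∎

**Lemma 6.2.** For large $H$, all $\rho\in\mathbb C$, and all $w\in X_H$ with $w(0)=0$,

$$\|w\|+|\rho|\le C\|w+\mathcal Aw-\rho\bar U'\|,\tag{17}$$

with $C$ independent of $H$. The map $\mathcal L_H(w,\rho)=w+\mathcal Aw-\rho\bar U'$, defined on such pairs, is onto $X_H$.

*Proof.* It suffices to treat real $w$ and $\rho$. If (17) fails, apply Lemma 6.1 with $\zeta=1$ and $\|w_n\|+|\rho_n|=1$. Eliminating $w^1$ from (16) gives
$$w^0-Bw^0=2\rho U'.$$
Lemma 5.2(i), applied to $w^0$ or to $-w^0$, shows that $w^0$ is a multiple of $U'$. Hence $\rho=0$. Also $w^0=0$, because $w^0(0)=0$. Then $\|w_n\|\to0$, a contradiction.

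Finally, $\mathcal A$ is compact on $X_H$ by (C2). So $\mathcal L_H$ is an injective Fredholm operator of index zero. ∎

*Proof of Theorem 3(a).* Given $d$, we seek $H=d+r+\rho$ and $N=\bar U_H+w$, with $w\in X_H$ and $w(0)=0$. Equation (11) reads $N=(\mathcal SN)(\cdot+\rho)$. Equivalently,
$$\mathcal L_H(w,\rho)=\mathcal R(w,\rho):=\mathcal S(\bar U+w)(\cdot+\rho)-\bar U-\rho\bar U'+\mathcal Aw.$$
By (C1), (C2) and the equicontinuity of $\bar U'$, uniformly in $H$,
$$\|\mathcal R(w,\rho)\|\le\|\mathcal S\bar U-\bar U\|+o(\|w\|+|\rho|).$$

Identify $X_H$ with $X_1$ by rescaling time. Fix a small $\delta>0$. By (15) and (17), for all large $d$ the map
$$(w,\rho)\mapsto\mathcal L_{d+r+\rho}^{-1}\mathcal R(w,\rho)$$
sends the ball $\|w\|+|\rho|\le\delta$ into itself.

Its image is relatively compact, by (S1) and (C2). Its graph is closed, by (C1) and the injectivity of $\mathcal L_H$. So it is continuous, and Schauder's theorem gives a fixed point.

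Letting $\delta\to0$ slowly as $d\to\infty$ gives a solution $N_*$ with the stated asymptotics. Its shape shows that $2H$ is its minimal period. ∎

## 7. Proof of Theorem 3(b)

Put $\mathcal A_*w=(A_{N_*}w)(\cdot-d)$. By (C3), $N_*'+\mathcal A_*N_*'=0$.

As $d\to\infty$, we have $\|\mathcal A_*-\mathcal A\|\to0$, by (S2), (S3) and (C2). We also have $\|N_*'-\bar U'\|\to0$, because $N_*-\bar U\to0$ uniformly and the derivatives are equicontinuous. So, for large $d$,

$$\|z\|+|\rho|\le C\|z+\mathcal A_*z-\rho N_*'\|\qquad(z\in X_H,\ z(0)=0).\tag{18}$$

### Step 1: the monodromy operator

Take $\gamma$ from (S2) for inputs bounded by $M+1$. Let $Y$ be the space of histories on $(-\infty,0]$ with norm
$$\|w\|_Y=\operatorname{ess\,sup}_{t\le0}e^{\gamma t/2}|w(t)|.$$
Continue a history to $t>0$ by $w=-\mathcal A_*w$, and set $\mathcal Mw=w(2H+\cdot)\in Y$.

The part of $\mathcal M$ that shifts the old history has norm at most $e^{-\gamma H}$. The newly generated part is compact, by (C2) and the tail bound in (S2). So the essential spectral radius of $\mathcal M$ is less than $1$.

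We show that, for large $d$, the only eigenvalue of modulus at least $1$ is the algebraically simple eigenvalue $1$.

### Step 2: the multipliers

Write such an eigenvalue as $e^{2\lambda}$, with $\operatorname{Re}\lambda\ge0$ and $|\operatorname{Im}\lambda|\le\pi/2$. Its eigenfunction is $e^{\lambda t/H}z(t)$, where $z\in X_H$ and $\|z\|=1$. It satisfies
$$z(t)+\int_{-\infty}^{t-d}a_{N_*}(t-d,s)\,e^{-\lambda(t-s)/H}z(s)\,ds=0 .$$
Thus $1\le\|\kappa\|_1e^{-d\operatorname{Re}\lambda/H}$, so $\lambda$ is bounded independently of $d$. Since
$$|e^{-\lambda(t-s)/H}-e^{-\lambda}|\le|\lambda|\,|t-s-H|/H,$$
we obtain

$$\|z+e^{-\lambda}\mathcal A_*z\|\le C|\lambda|/H.\tag{19}$$

Along any sequence $d\to\infty$, apply Lemma 6.1 with $\rho=0$ and $\zeta$ a limit point of $e^{-\lambda}$. It gives $w^0\ne0$ with $w^0=\zeta^2Bw^0$. By Lemma 5.2(ii), $\zeta^2=1$. Hence $\lambda\to0$, uniformly over all such eigenvalues.

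Write $z=\alpha N_*'+\tilde z$ with $\tilde z(0)=0$. This is possible because $N_*'(0)\to U'(0)>0$. By (18) and (19),
$$\|\tilde z\|+|\alpha|\,|1-e^{-\lambda}|\le C|\lambda|\,\|\tilde z\|+C|\lambda|(|\alpha|+\|\tilde z\|)/H .$$
For large $d$, this forces $\tilde z=0$ and $\lambda=0$.

It remains to exclude a Jordan block. One would give a solution $(t/H)N_*'+z$ of the linearized equation, with $z\in X_H$. We may take $z(0)=0$. Substitution gives
$$z+\mathcal A_*z=\int_{-\infty}^{t-d}a_{N_*}(t-d,s)\,\frac{t-s}H\,N_*'(s)\,ds=-N_*'+O(1/H).$$
This contradicts (18) with $\rho=-1$.

### Step 3: nonlinear stability

Fix a large $d$. By Steps 1 and 2, there is a bounded functional $\ell$ on $Y$ such that $\mathcal M^nw\to\ell(w)N_*'$ exponentially, uniformly for $\|w\|_Y\le1$. Choose a multiple $T$ of $2H$ such that every solution of the linearized equation satisfies
$$\operatorname{ess\,sup}_{t\le1}e^{\gamma t/2}\,|w(T+t)-\ell(w)N_*'(t)|\le\tfrac14\|w\|_Y .$$

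Take data as in the theorem, and extend $N$ by $N_*$ for $t<-d$. Then $p_I(0)=p_*(0)$ in (10). For small $\delta$ we have $N\le M+1$, by (10) on $[0,1]$ and by Lemma 2.2 afterwards. Hence $|e(t)|\le C\delta e^{-\gamma t}$.

Starting from $\tau_0=0$, define
$$w_j=N(\tau_j+\cdot)-N_*,\qquad\delta_j=\|w_j\|_Y,\qquad\eta_j=\sup_{t>\tau_j}|e(t)|,\qquad\tau_{j+1}=\tau_j+T-\ell(w_j).$$
For $t>0$,
$$w_j=-(A_{N(\tau_j+\cdot),N_*}w_j)(\cdot-d)+e(\tau_j+\cdot).$$
Solve this in finitely many steps of length $d$. By (S2), $w_j=O(\delta_j+\eta_j)$ on $[0,T+1]$. By (S2) and (S3), it differs there from the linearized solution with the same history by $o(1)\delta_j+O(\eta_j)$, as $\delta_j+\eta_j\to0$.

With $\ell=\ell(w_j)$, we have
$$w_{j+1}(t)=(w_j-\ell N_*')(T-\ell+t)+\big(N_*(t-\ell)+\ell N_*'(t-\ell)-N_*(t)\big).$$
The last bracket is $o(\ell)$, uniformly in $t$. So, as long as $\delta_j+\eta_j$ is small,
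$$\delta_{j+1}\le\tfrac12\delta_j+C\eta_j .$$

By induction, $\delta_j\le C\delta\theta^j$ for some $\theta<1$. Then $jT-\tau_j$ converges geometrically to a limit $t_0=O(\delta)$. This gives the estimate for $N$. The estimate for $p$ follows from (8) and (10). ∎

## 8. Proof of Theorem 1

Now $R<F$ are arbitrary, and we use only Section 2. We need the two-parameter global bifurcation theorem of Alexander and Ize [18, 19, 20]. Below, $GL_c(X)$ is the group of invertible compact perturbations of the identity.

> Let $\Lambda\subset\mathbb R^2$ be open, $X$ an infinite-dimensional real Banach space, and $T:\Lambda\times X\to X$ completely continuous. Suppose $T(\lambda,x)=\mathcal L(\lambda)x+o(\|x\|)$ locally uniformly in $\lambda$, with $\mathcal L$ norm-continuous. Suppose $1-\mathcal L(\lambda)$ is invertible except at one point $\lambda_0$, and that on a small circle around $\lambda_0$ it represents the nonzero element of $\pi_1(GL_c(X))=\mathbb Z_2$. Then the component of $(\lambda_0,0)$ in the closure in $\Lambda\times X$ of $\{(\lambda,x):x=T(\lambda,x),\ x\ne0\}$ is not compact.

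### Step 1: a frequency window

The operator $A_{N_\infty}$ is convolution with a kernel $a$. Put
$$g(\omega)=\int_0^\infty a(s)e^{-i\omega s}\,ds.$$
By (S2), $g$ is real analytic and tends to $0$ at infinity. Also $g(0)=\sigma>1$. Let
$$\omega_0=\sup\{\omega>0:|g(\omega)|>1\}.$$
By analyticity, we can choose $\delta<\omega_0/2$ such that, on $|\omega-\omega_0|\le\delta$:

- $|g|$ is strictly decreasing;
- $|g(j\omega)|\ne1$ for all integers $j\ge1$ when $\omega\ne\omega_0$.

On this window, $|g(j\omega)|\le1$ for all $j\ge2$.

### Step 2: a branch of periodic solutions

Let $X=C(\mathbb R/2\pi\mathbb Z)$, and let $\Lambda$ be the annulus $\{\lambda=\omega e^{i\theta}:|\omega-\omega_0|<\delta\}$. On $\bar\Lambda\times X$, define
$$T(\lambda,x)(\tau)=(Su)\Big(\frac{\tau-\theta}\omega\Big)-N_\infty,\qquad u(t)=\big(N_\infty+x(\omega t)\big)_+ .$$
By (S1) and (C1), $T$ is bounded and completely continuous.

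At a fixed point, $N=N_\infty+x(\omega\,\cdot)$ is nonnegative, so $u=N$. Thus $N$ solves (11) for every $d$ with $e^{i\omega d}=e^{i\theta}$. If $x\ne0$, then $N$ is nonconstant, because $f$ has only one fixed point.

The linearization $\mathcal L(\lambda)$ multiplies $e^{ij\tau}$ by $-g(j\omega)e^{-ij\theta}$. It is norm-continuous because $a\in L^1$. The operator $1-\mathcal L(\lambda)$ is invertible on the compact set
$$\Lambda'=\{\delta/2\le|\omega-\omega_0|\le\delta\}.$$
Choose $\varepsilon>0$ so small that:

- $x=sT(\lambda,x)$ has no solution with $\lambda\in\Lambda'$, $s\in[1-\varepsilon,1]$ and $0<\|x\|\le\varepsilon$;
- $(1-\varepsilon)|g(\omega)|=1$ has a root with $|\omega-\omega_0|<\delta/2$.

Set $\tilde T=\min(1,\,1-\varepsilon+\|x\|)\,T$. This damping removes possible resonances of higher harmonics. Indeed, $1-(1-\varepsilon)\mathcal L(\lambda)$ is invertible on the modes $j\ne\pm1$ for all $\lambda\in\bar\Lambda$.

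On the plane spanned by $\cos\tau$ and $\sin\tau$, this operator acts as multiplication by the complex number
$$1+(1-\varepsilon)g(\omega)e^{-i\theta}.$$
This number vanishes at exactly one point $\lambda_0$. Its winding number there is $\pm1$, because $|g|$ is strictly decreasing. So the loop around $\lambda_0$ is nontrivial in $\pi_1(GL_c(X))$, and the cited theorem applies to $\tilde T$.

The fixed points of $\tilde T$ form a compact subset of $\bar\Lambda\times X$. So the closure of the bifurcating component reaches $\partial\Lambda$. By the boundary bumping lemma for continua, it contains a compact connected set $\mathcal C$, lying over $\Lambda'$, on which $\omega$ ranges over an interval of length $\delta/2$.

No bifurcation from $x=0$ occurs over $\Lambda'$, so $x\ne0$ on $\mathcal C$. By the choice of $\varepsilon$, we then have $\|x\|>\varepsilon$ there. Thus $\mathcal C$ consists of nonzero fixed points of $T$ itself.

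### Step 3: every large delay occurs

Call $d$ *exceptional* if $e^{i(\omega d-\theta)}\ne1$ everywhere on $\mathcal C$. If $d_1<d_2$ are both exceptional, we can write
$$e^{i(\omega d_j-\theta)}=e^{i\phi_j},\qquad\phi_j:\mathcal C\to(0,2\pi)\text{ continuous}.$$
The function $\omega(d_2-d_1)-(\phi_2-\phi_1)$ is continuous with values in $2\pi\mathbb Z$, so it is constant on $\mathcal C$. Therefore $(d_2-d_1)\delta/2\le4\pi$.

The exceptional delays thus form a bounded set. For every other $d>0$, some point of $\mathcal C$ gives a nonconstant periodic solution of (11), and hence of (1). ∎
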